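\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm\alph{enumi})}}

\newcommand{\Y}{\mathfrak A}
\newcommand{\X}{\mathfrak X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Locally finite and soluble groups in which every non-abelian subgroup is self-centralizing}
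\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Y$ be the class of groups whose non-abelian subgroups all contain their centralizers. We classify the locally finite groups in $\Y$ that are not finite $p$-groups. We also determine the structure of the infinite soluble groups in $\Y$, and more generally of the infinite elementary amenable ones.

\medskip\noindent
\emph{Keywords:} self-centralizing subgroup, locally finite group, soluble group, Frobenius group
\end{abstract}

\section{Introduction}

A subgroup $H\le G$ is called \emph{self-centralizing} when $C_G(H)\le H$. Groups in which all non-cyclic subgroups have this property were first considered in \cite{DJMN14}, and the locally finite ones were classified in \cite{DJMNP}.

Delizia, Dietrich, Moravec and Nicotera \cite{DDMN} began the study of the much larger class $\Y$ of groups in which all non-abelian subgroups are self-centralizing. It includes the commutative-transitive groups (those in which non-trivial elements have abelian centralizers), whose locally finite members were determined by Wu \cite{Wu}. The paper \cite{DDMN} classifies the infinite nilpotent and the infinite supersoluble $\Y$-groups. It also treats several families of finite $p$-groups, in response to \cite[Problem 9]{Ber}. The structure of infinite soluble $\Y$-groups is recorded as unknown in \cite{DJMN18}, and we know of no earlier description of the finite non-nilpotent ones.

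Here we deal with both of these cases, and in fact with all elementary amenable groups other than finite $p$-groups. Recall that the elementary amenable groups are those obtained from finite and abelian groups by extensions and directed unions. They include all locally finite and all locally soluble groups.

The paper is organized as follows. In Section~\ref{s:basic} we introduce two kinds of groups with a large abelian normal subgroup, the groups of \emph{Frobenius type} and the \emph{cyclotomic} groups. The remaining examples are constructed in Section~\ref{s:examples}. In Section~\ref{s:finite} we classify the finite non-nilpotent $\Y$-groups (Theorem~\ref{t:finite}). For instance, the non-abelian simple ones are $\PSL_2(2^n)$, $\PSL_2(9)$, $\Sz(8)$, and $\PSL_2(q)$ for Fermat and Mersenne primes $q\ge5$. The classification of finite simple groups is not used. In Section~\ref{s:locfin} we classify the infinite locally finite $\Y$-groups (Theorem~\ref{t:locfin}). Section~\ref{s:soluble} treats non-periodic groups. We prove that a non-periodic elementary amenable $\Y$-group is commutative-transitive, cyclotomic, or of Frobenius type, and we say which groups of Frobenius type occur (Theorem~\ref{t:amenable}). The description of infinite soluble $\Y$-groups is Corollary~\ref{c:soluble}.

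Two limits of these results should be stated. We do not solve Berkovich's problem: among finite $p$-groups we determine only those needed for the classification above. Also, torsion-free groups are characterized but not listed, for the reason given in Remark~\ref{r:wild}.

\section{Basic properties of $\Y$-groups}
\label{s:basic}

The class $\Y$ is subgroup closed, and a group lies in $\Y$ if all its finitely generated subgroups do. It is immediate from the definition that $G\in\Y$ if and only if $C_G(g)\in\Y$ for all $g\ne1$. We write $F(G)$ for the Fitting subgroup, and we use the following results.

\begin{lemma}[{\cite[Lemma 2.3, Theorems 3.1 and 5.1, Proposition 3.2, Section 6]{DDMN}}]
\label{l:known}\leavevmode
\begin{enumerate}
\item A non-abelian nilpotent $\Y$-group is a finite $p$-group.
\item An infinite non-abelian locally nilpotent $\Y$-group is a Chernikov $p$-group.
\item If $G\in\Y$ is infinite, then $F(G)$ and all finite normal subgroups of $G$ are abelian.
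\item A $p$-group of maximal class with an abelian maximal subgroup lies in $\Y$.
\end{enumerate}
\end{lemma}

Let $G\in\Y$, and suppose that $[x,y]$ has prime order $p$ and commutes with $x$ and $y$. Then
\begin{equation}\label{e:pair}
C_G(\gen{x,y})=Z(\gen{x,y})=\gen{x^p,y^p,[x,y]}.
\end{equation}
In particular, the center of a non-abelian finite $p$-group in $\Y$ has rank at most $3$.

Throughout, $\zeta$ is a primitive $p$-th root of unity. If $y$ normalizes an abelian subgroup $A$ and $y^p\in A$, we put $\nu(a)=aa^y\cdots a^{y^{p-1}}$. Then $\nu\colon A\to C_A(y)$ is a homomorphism and $(ya)^p=y^p\nu(a)$. The kernel of $\nu$ contains $[A,y]$, and it is a $\Z[\zeta]$-module on which $y$ acts as $\zeta$.

Let $X$ be either $C_p\times C_p$, or a non-abelian group of order $ps$ with $s<p$ prime. Then $X$ is partitioned by its $p+1$ subgroups $X_i$ of prime order. If $X$ acts on an abelian group $A$, then comparing the norm of $X$ with the norms of the $X_i$ gives the well-known inclusion
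\begin{equation}\label{e:partition}
A^p\le\prod\nolimits_i C_A(X_i).
\end{equation}

A group acts \emph{freely} on a group $N\ne1$ if each of its non-trivial elements is fixed-point-free on $N$. Now let $G$ be a non-abelian group with an abelian normal subgroup $A\neq1$. We say that $G$ is of \emph{Frobenius type} with kernel $A$ if $C_A(g)=1$ for all $g\in G\setminus A$. We say that $G$ is \emph{cyclotomic} with kernel $A$ if, for some prime $p$,
\begin{itemize}
\item $G/A$ is a locally finite $p$-group with exactly one subgroup of order $p$, and
\item every $y\in G\setminus A$ with $y^p\in A$ is a $p$-element with $C_A(y)=\gen{y^p}\ne1$.
\end{itemize}

\begin{lemma}\label{l:key}
Let $A$ be an abelian subgroup of an $\Y$-group, and suppose that $A$ is not a $p$-group. If $y$ normalizes but does not centralize $A$, and $y^p\in A$, then $y$ is a $p$-element and $C_A(y)=\gen{y^p}$.
\end{lemma}
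\begin{proof}
Put $B=[A,y]\cong A/C_A(y)$. Suppose that $B$ is a $p$-group. Then $y$ fixes some $[a,y]\ne1$, so $\gen{a,y}$ has class $2$ and is a finite $p$-group by Lemma~\ref{l:known}. It contains $C_A(y)$, so $A$ is a $p$-group, a contradiction.

Hence $B$ has an element of infinite order or of prime order different from $p$. The $\Z[\zeta]$-module $B_0$ which it generates has no $p$-torsion, so $C_{B_0}(y)=1$. For $m$ prime to $p$, the group $\gen{y^m}B_0$ is non-abelian and therefore contains $C_A(y)$. Thus $y^p\in C_A(y)\le\gen{y^m}$ for all such $m$, and both assertions follow.
\end{proof}

\begin{proposition}\label{p:dichotomy}
Let $G\in\Y$ be non-abelian, and let $A=C_G(A)$ be a normal subgroup with $G/A$ locally finite. If $A$ is not a $p$-group for any prime $p$, then $G$ is of Frobenius type or cyclotomic, with kernel $A$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:key} and \eqref{e:partition}, the group $G/A$ has no subgroup $C_r\times C_r$ with $r$ prime. So each of its non-trivial $r$-subgroups has a unique subgroup of order $r$. We need the following claim.

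\smallskip
$(*)$ \emph{Let $r\ne s$ be primes and let $X/A$ have order $rs$. If $A$ has $r$-torsion, then $X/A$ has no normal subgroup of order $s$.}
\smallskip

Suppose that $S$ is such a subgroup. All groups $H^j(S,A)$ are $s$-groups; for $j=0$ this is Lemma~\ref{l:key}. By the Lyndon--Hochschild--Serre spectral sequence, $H^2(X/A,A)$ is an $s$-group. The extension therefore splits over a subgroup of order $r$, so some $y\in X\setminus A$ has order $r$. Now $C_A(y)=1$ by Lemma~\ref{l:key}. But $y$ has fixed points on the $r$-torsion of $A$. This proves $(*)$.

Assume that $G$ is not of Frobenius type with kernel $A$. Then $C_A(y)\ne1$ for some $y$ of prime order $p$ modulo $A$, and $A$ has $p$-torsion by Lemma~\ref{l:key}. Suppose that $X/A$ has order $ps$ for a prime $s\ne p$. By $(*)$ it is non-abelian, with a normal subgroup of order $p$. By $(*)$ with the primes interchanged, $A$ has no $s$-torsion, so the elements of order $s$ in $X/A$ are fixed-point-free on $A$. Now \eqref{e:partition} shows that $A^p$ is a $p$-group, a contradiction. Thus $G/A$ has no subgroup of order $ps$.

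Let $Q$ be a finite subgroup of $G/A$ containing $yA$. The normalizer in $Q$ of a non-trivial $p$-subgroup normalizes a subgroup of order $p$, so it is a $p$-group. By Frobenius' theorem, $Q$ has a normal $p$-complement. If a prime $s$ divided the order of this complement, then $yA$ would normalize a Sylow $s$-subgroup, and hence a subgroup of order $s$. So $Q$ is a $p$-group, and therefore so is $G/A$. Every element of order $p$ in $G/A$ has fixed points on $A$, and Lemma~\ref{l:key} shows that $G$ is cyclotomic.
\end{proof}

\section{Examples of $\Y$-groups}
\label{s:examples}

We begin with the cyclotomic groups. For $p=2$, the infinite finitely generated groups in part a) below occur in \cite[Theorem 4.2]{DDMN}.

\begin{proposition}\label{p:cyclotomic}
Let $G$ be cyclotomic with kernel $A$ and prime $p$. Then $G\in\Y$, and every $g\in G\setminus A$ is a $p$-element with $1\neq Z(G)=C_A(g)\le\gen g$. Moreover:
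\begin{enumerate}
\item If $|G:A|=p$, then $G=B\gen y$, where $B$ is a $\Z[\zeta]$-module, $y$ has order $p^n\ge p^2$ and acts as $\zeta$, and $C_B(y)=B\cap\gen y$ has order $p$.
\item If $|G:A|>p$ and $G$ is periodic, then $G=B\rtimes C$, where $B$ is an abelian $p'$-group, $C$ is a cyclic or Pr\"ufer $p$-group, $C_C(B)\ne1$, and $C/C_C(B)$ acts freely on $B$.
\end{enumerate}
Conversely, every non-abelian group of one of these two forms is cyclotomic.
\end{proposition}
\begin{proof}
Let $\gen yA/A$ be the subgroup of order $p$, and put $Z=C_A(y)$. Every $g\notin A$ has a power in $\gen yA\setminus A$. So $g$ is a $p$-element and $C_A(g)=Z\le\gen g$. In particular, $Z$ is central.

Every subgroup $H$ with $H\cap A\le Z$ is abelian. Indeed, $H$ is a locally finite $p$-group with at most one subgroup of order $p$. A finite non-abelian subgroup $K\le H$ would be generalized quaternion and would contain $Z$. Then $K/Z$ would contain a four-group, although it embeds in $G/A$.

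So a non-abelian subgroup $H$ contains elements $a\in A\setminus Z$ and $g\notin A$. Hence $C_G(H)=C_A(g)=Z\le H$. Thus $G\in\Y$ and $Z=Z(G)$.

a) For all $a\in A$ the element $(ya)^p=y^p\nu(a)$ generates $Z$. Hence $\nu(A)\le Z^p=\nu(Z)$. So $A=BZ$ with $B=\ker\nu$, and $B\cap Z$ has order $p$.

b) Let $w$ have order $p^2$ modulo $A$. If $w$ did not centralize the $p$-component $A_p$ of $A$, there would be $a\in A_p$ such that $[a,w]$ has order $p$ and is fixed by $w$. Then $[a,w^p]=1$, so $a\in Z$, which is absurd. Hence $A=B\times Z$ with $B$ a $p'$-group. The Frattini argument gives $G=B\rtimes C$ with $C=N_G(\gen y)$. As $C\cap A=Z$, the group $C$ is abelian with a unique subgroup of order $p$.

For the converse, take $A=B\gen{y^p}$ and $A=B\times C_C(B)$, respectively.
\end{proof}

\begin{example}
If $G$ is not periodic, then $G/A$ may be non-abelian. Let $F/R$ be generalized quaternion, with $F$ free, and let $y\in F/R'$ map to its involution. Put $M=R/R'$. The group $C_M(y)/\nu(M)=\hat H^0(C_2,M)\cong\hat H^{-2}(C_2,\Z)$ has order $2$. It is generated by $y^2$, because $F/R'$ is torsion-free. As $M/C_M(y)$ is torsion-free, the quotient of $F/R'$ by $\nu(M)$ is cyclotomic with kernel $M/\nu(M)$.
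\end{example}

The other groups that we need are as follows.
\begin{itemize}
\item Let $D=\Z[\zeta,1/p]/\Z[\zeta]$, a product of $p-1$ Pr\"ufer groups, written multiplicatively. The fixed points of $\zeta$ form a subgroup $\gen c$ of order $p$. For $n\ge1$ put $D_p(n)=D\rtimes\gen x$, where $x$ has order $p^n$ and acts as $\zeta$. For $n\ge2$ let $D_p^*(n)=\gen{D_p(n),b}$ be the extension of degree $p$ given by
\[ [b,D]=1,\qquad [b,x]=x^{p^{n-1}},\qquad \nu(b)=c. \]
The last relation says that $b^p=c$ for odd $p$, and $b^2=cx^{2^{n-1}}$ for $p=2$.

\item For odd $p$, let $K_p(m,n)=\gen{x,y\mid x^{p^m}=y^{p^n}=[x,y]^p=1,\ [x,y]\text{ central}}$. For $3\le\ell<p$, let $J_p(\ell,n)=C_p^{\ell}\rtimes C_{p^n}$, where a generator acts as a single unipotent Jordan block.

\item For a divisor $m>1$ of $(p^p-1)/(p-1)$, let $\Gamma(p,m)$ be the group of maps $v\mapsto av^{p^i}+b$ of $\F_{p^p}$ with $a^m=1$. Thus $\Gamma(2,3)\cong S_4$.

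\item Let $q$ be a prime or $4$. A Sylow subgroup of $\mathrm{SU}_3(q)$ in the defining characteristic is
\[ P_q=\{(a,b)\in\F_{q^2}^2\mid b+b^q=a^{q+1}\},\qquad (a,b)(a',b')=(a+a',b+b'+a^qa'). \]
For an odd divisor $m>1$ of $q+1$, put $U(q,m)=P_q\rtimes C_m$, with action $(a,b)\mapsto(\lambda a,b)$ for $\lambda^m=1$. Thus $U(2,3)\cong\SL_2(3)$.

\item For odd $q$, let $\SL_2^*(q)$ be the preimage in $\SL_2(q^2)$ of $\PGL_2(q)\le\PSL_2(q^2)$. We call the four groups $\SL_2(3)$, $\SL_2^*(3)$, $\SL_2(5)$ and $\SL_2^*(5)$ \emph{exceptional}.
\end{itemize}

\begin{proposition}\label{p:examples}
The following groups lie in $\Y$:
\begin{enumerate}
\item $D_p(n)$, $D_p^*(n)$, $K_p(m,n)$ and $J_p(\ell,n)$;
\item $\Gamma(p,m)$ and $U(q,m)$;
\item $\SL_2(q)$ and $\SL_2^*(q)$, where $q$ is a Fermat prime or $9$;
\item $\PSL_2(k)$ for a locally finite field $k$ of characteristic $2$; $\PSL_2(q)$, where $q$ is a Fermat prime, a Mersenne prime or $9$; $M_{10}$; and $\Sz(8)$.
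\end{enumerate}
\end{proposition}
\begin{proof}
a) The group $K_p(m,n)$ is minimal non-abelian, and $J_p(\ell,n)\le D_p(n)$. Let $G$ be $D_p(n)$ or $D_p^*(n)$. Then $A=C_G(D)$ is abelian of index $p$, and $Z=Z(G)=\gen{x^p}\times\gen c$. A non-abelian subgroup $H$ contains elements $g\in xA$ and $h\in A\setminus Z$, so $C_G(H)=Z$. Since $\nu(A)\le Z^p\gen c$, we have $Z=\gen{g^p,c}$. If $h\in DZ$, then some commutator $[h,g,\dots,g]$ generates $\gen c$. Otherwise $H$ contains $\nu(h)\in c^iZ^p$, with $p\nmid i$. In both cases $Z\le H$.

b) In $\Gamma(p,m)$ the number $m$ is prime to $p-1$. So every non-trivial element has a centralizer which is either cyclic of order $m$ or a $p$-group. The Sylow $p$-subgroup is $C_p\wr C_p$, and Lemma~\ref{l:known}d) applies.

Let $H\le U(q,m)$ be non-abelian, and put $Z=Z(P_q)$. Every element outside $P_q$ acts irreducibly on $P_q/Z$. So if $H\not\le P_q$, then $P_q\le H$. Two elements $(a,b)$ and $(a',b')$ commute exactly when $a$ and $a'$ are dependent over $\F_q$. Hence $H$ contains such elements with $a,a'$ independent, and its centralizer is $Z$. If $q$ is prime, then $Z\le H'$. Let $q=4$, so that $(a,b)^2=(0,a^5)$. If $Z\not\le H$, then $a^5=a'^5=(a+a')^5$. The element $u=a'/a$ then satisfies $u^5=1$ and $u+u^{-1}=1$, which is impossible.

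c) Non-central elements of $\SL_2(q^2)$ have abelian centralizers, and $-1$ is the only involution. So it suffices that the subgroups of odd order of $\PGL_2(q)$ be abelian. This follows from Dickson's list of subgroups \cite[II.8.27]{Hup}, because $q-1$ is a power of $2$.

d) In all these groups, the centralizer of a non-trivial element is abelian or a $2$-group. Except in $\Sz(8)$, the Sylow $2$-subgroups are abelian, dihedral or semidihedral, and so lie in $\Y$. In a Sylow $2$-subgroup $S$ of $\Sz(8)$, the center $Z$ has order $8$, squaring induces a bijection $S/Z\to Z$, and $C_S(x)=\gen xZ$ for $x\notin Z$. If $[x,y]\ne1$, then $x^2$, $y^2$ and $(xy)^2$ are distinct involutions, and $(xy)^2\ne x^2y^2$. So they generate $Z=C_S(\gen{x,y})$.
\end{proof}

\section{Finite $\Y$-groups}
\label{s:finite}

All groups in this section are finite. As in \cite{DJMNP}, the classification is organized by the generalized Fitting subgroup. We often use the following consequence of the Baer--Suzuki theorem: an involution outside $O_2(G)$ inverts an element of odd prime order. We start with coprime actions.

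\begin{lemma}\label{l:abelian}
Let $G\in\Y$, and let a $p'$-element $t$ normalize an abelian $p$-subgroup $V$. Then $[V,t]=1$ or $C_V(t)=1$.
\end{lemma}
\begin{proof}
We have $V=[V,t]\times C_V(t)$. If $[V,t]\ne1$, then $\gen t[V,t]$ is non-abelian, so it contains $C_V(t)$. Hence $C_V(t)=1$.
\end{proof}

\begin{lemma}\label{l:unitary}
Let $G\in\Y$, and let a $p'$-element $t$ of order $m>1$ normalize a non-abelian $p$-subgroup $P$. If $C_P(t)\ne1$, then $P\gen t\cong U(q,m)$ for some $q$.
\end{lemma}
\begin{proof}
The group $\gen t$ acts faithfully on $P$. Lemma~\ref{l:abelian}, applied to $\gen uZ(P)$ with $1\ne u\in C_P(t)$, shows that $t$ centralizes $Z(P)$. Applied to $VZ(P)$, it then shows that $t$ centralizes every $t$-invariant abelian subgroup $V\le P$. Thus $R=[P,t]$ satisfies $R=[R,t]$, and $t$ centralizes its characteristic abelian subgroups. By \cite[(24.7)]{Asch}, it follows that $Z(R)=R'=\Phi(R)=C_R(t)$. Call this elementary abelian group $Z$.

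The group $C=C_P(t)$ is abelian, since it is centralized by $t\notin C$. Let $R_0/Z=C_{R/Z}(C)$. Then $R_0$ is $t$-invariant and not centralized by $t$, so it is non-abelian. By the three subgroups lemma, $C$ centralizes $[R_0,t]Z=R_0$. Hence $C\le R_0$, and $P=RC=R$. Put $V=P/Z$.

Let $p$ be odd. The $p$-th power map $V\to Z$ is a $t$-equivariant homomorphism, so it is trivial. By \eqref{e:pair}, any non-commuting $x,y\in P$ satisfy $C_P(\gen{x,y})=\gen{[x,y]}=Z$. Hence $|Z|=p$ and $|V|=p^2$. Every non-trivial power of $t$ acts irreducibly on $V$ with determinant $1$. So $m$ is an odd divisor of $p+1$, and $P\gen t\cong U(p,m)$.

Let $p=2$. Take an irreducible submodule $W\le V$, and $x\in P$ with $1\neq xZ\in W$. The preimage of $W$ is non-abelian, so $x$ fails to commute with some $y=x^{t^i}$. As $y^2=x^2$, we get $C_P(\gen{x,y})=\gen{x^2,[x,y]}=Z$. Hence $|Z|\le4$ and $|V|\le|Z|^2$. If $|Z|=2$, then $P\gen t\cong\SL_2(3)$.

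Suppose that $|Z|=4$. The module $W$ has an invariant non-degenerate alternating form. If $|W|=4$, then $x^2=y^2=(xy)^2$, so $[x,y]=x^2$, a contradiction. Hence $V=W$ has order $16$, and $t$ is an irreducible element of $\mathrm{Sp}_4(2)$, so $m=5$. Identify $V$ with $\F_{16}$. The $t$-invariant functions $V\to\F_2$ vanishing at $0$ form a $3$-dimensional space, and the indicator function of $V\setminus\{0\}$ is not quadratic. So the invariant quadratic forms are the maps $v\mapsto\mathrm{Tr}(\beta v^5)$ with $\beta\in\F_4$. Thus the squaring map $V\to Z$, which determines $P$, is the norm $\F_{16}\to\F_4$. Hence $P\gen t\cong U(4,5)$.
\end{proof}

\begin{lemma}\label{l:affine}
Let $G\in\Y$. Suppose that a $p'$-subgroup $R\ne1$ normalizes a $p$-subgroup $P$ and acts freely on it, and that an element $y$ of order $p$ normalizes $P$ and $R$. Then $C_R(y)=1$, and $P$ is elementary abelian of order $p^p$.
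\end{lemma}
\begin{proof}
Put $V=\Omega_1(Z(P))$, and note that $y\notin P$. If $1\ne t\in C_R(y)$, then $y$ centralizes the non-abelian group $C_V(y)\gen t$ without lying in it. So $C_R(y)=1$, and $R\gen y$ is a Frobenius group. As $C_V(R)=1$, the module $V$ is free over $\F_p\gen y$, see \cite[Theorem 15.16]{Isa}.

Choose $v\in V$ with $[v,y]\ne1=[v,y,y]$. Then \eqref{e:pair} gives $C_P(y)=\gen{[v,y]}$, so $|V|=p^p$. Since $H^1(\gen y,V)=0$, the map $C_P(y)\to C_{P/V}(y)$ is onto. Hence $C_{P/V}(y)=1$, and $P=V$.
\end{proof}

The next result determines the possible Frobenius kernels.

\begin{proposition}\label{p:kernel}
Let $P\in\Y$ be a non-abelian $p$-group with a fixed-point-free automorphism $\alpha$ of prime order $r$. Then $P$ is $K_p(m,n)$, $J_p(\ell,n)$, or a Sylow $2$-subgroup of $\PSU_3(4)$ or $\Sz(8)$.
\end{proposition}
\begin{proof}
The prime $r$ is odd and different from $p$. Put $Z=Z(P)$ and $\Omega=\Omega_1(Z)$. Let $d$ be the order of $p$ modulo $r$. Every non-trivial irreducible $\F_p\gen\alpha$-module has dimension $d$.

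\smallskip
\emph{Case 1: $d\ge2$.} Then $\Omega$ is irreducible and $d\in\{2,3\}$. We claim that all elements of order $p$ lie in $\Omega$.

First, they commute. Otherwise choose non-commuting $x,y$ of order $p$ with $\gen{x,y}$ minimal. The normal closure of $x$ in $\gen{x,y}$ is then elementary abelian, and it contains some $e$ with $[e,y]\ne1=[e,y,y]$. By \eqref{e:pair}, $Z$ is cyclic, a contradiction.

So if the claim fails, there is an $\alpha$-invariant elementary abelian subgroup $E$ such that $E/\Omega$ has order $p^d$ and is central in $P/\Omega$. Take $y\notin C_P(E)$. For every $e\in E\setminus C_E(y)$ we have $\Omega\le C_E(y)\le\gen{y^p,[e,y]}$. Hence $d=2$, $C_E(y)=\Omega=[E,y]$, and $\gen{y^p}\cap\Omega\ne1$. Choosing $e$ with $1\neq[e,y]\in\gen{y^p}$ shows that $\Omega$ is cyclic. This contradiction proves the claim.

Let $p$ be odd. By Thompson's argument \cite[III.12.2]{Hup}, the $p$-th power map embeds each $\Omega_{i+1}(P)/\Omega_i(P)$ in the preceding factor. So all non-trivial factors are isomorphic to $\Omega$, and so is $P/\Phi(P)$. Since $P$ is non-abelian, $\Omega$ is a quotient of $\Lambda^2\Omega$. Hence $d=3$ and $\Omega\cong\Lambda^2\Omega\cong\Omega^*$. This is impossible, since the three eigenvalues of $\alpha$ on $\Omega$ cannot be closed under inversion.

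Let $p=2$. Then $\gen\alpha$ is transitive on the involutions, so $P$ is a Suzuki $2$-group. By Higman's classification \cite{Hig}, $Z=\Phi(P)=\Omega$; if $|Z|=4$, then $P$ is the Sylow $2$-subgroup of $\PSU_3(4)$; and if $|Z|=8$ and $|P|\le64$, then $P$ is that of $\Sz(8)$. Suppose that $|Z|=8$ and $x^2=y^2$. Then $x$ and $y$ commute by \eqref{e:pair}, so $xy^{-1}\in\Omega$. Thus squaring $P/Z\to Z$ is injective, and $|P|\le64$.

\smallskip
\emph{Case 2: $r$ divides $p-1$.} Call $x\neq1$ an \emph{eigenelement} with eigenvalue $\lambda$ if $x^\alpha=x^\lambda$, where $\lambda$ is a $p$-adic $r$-th root of unity. Necessarily $\lambda\neq1$. Every invariant section $X/Y$ of order $p$ is generated by an eigenelement. Indeed, for the appropriate $\lambda$, the map $g\mapsto(g^\alpha)^{1/\lambda}$ permutes a non-trivial coset of $Y$, it has order dividing $r$, and $|Y|\equiv1\pmod r$.

Let $x,y$ be eigenelements with eigenvalues $\mu,\lambda$, and suppose that $1\ne[x,y]\in\Omega$. The eigenvalue $\lambda\mu$ of $[x,y]$ differs from $\lambda$ and $\mu$. So \eqref{e:pair} gives:

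\smallskip
(1) \emph{The eigenvalues on $Z$ are among $\lambda,\mu,\lambda\mu$, and the $\lambda\mu$-eigenspace is $\gen{[x,y]}$.}
\smallskip

Let $y'$ be another eigenelement with $1\ne[x,y']\in\Omega$, with eigenvalue $\lambda'$. If $\gen{[x,y']}\ne\gen{[x,y]}$, then (1) gives $\lambda'\mu=\lambda$, and by symmetry $\lambda\mu=\lambda'$. Hence $\mu^2=1$, which is false. Therefore:

\smallskip
(2) $\gen{[x,y']}=\gen{[x,y]}$.
\smallskip

We argue by induction on $|P|$. Choose an eigenelement $x\in Z_2(P)\setminus Z$ with $x^p\in Z$, with eigenvalue $\mu$. By (2), the group $[x,P]$ has order $p$, so $A=C_P(x)$ has index $p$. Let $y\notin A$ be an eigenelement, with eigenvalue $\lambda$.

Suppose that $A$ is non-abelian. By induction it is $K_p(m,n)$ or $J_p(\ell,n)$. So $Z(A)=A^p\times\gen{c_0}$, where $\gen{c_0}\le Z$ is the last non-trivial term of the lower central series of $A$. As $x\in Z(A)$ and $1\ne[x,y]\in A^p$, both $\mu$ and $\lambda\mu$ are eigenvalues on $A^p$. Hence $A\cong K_p(m,n)$, and $c_0$ has eigenvalue $\lambda\mu^2$. This is none of $\lambda,\mu,\lambda\mu$, contrary to (1). So $A$ is abelian.

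By (2), the socle of the $\Z[\zeta]$-module $[A,y]\cong A/Z$ has order $p$. So $A/Z$ is generated as a module by an eigenelement $a$, with eigenvalue $\kappa$, say. Thus $P=\gen{a,y}$. Let $\ell$ be the class of $P$. The eigenvalues $\kappa,\kappa\lambda,\dots,\kappa\lambda^{\ell-1}$ all occur in $P$, so $\ell<r<p$. Hence $P'$ is elementary abelian of order $p^{\ell-1}$, and $\nu(a)=a^p$.

If $\ell=2$, then $P$ is minimal non-abelian, and it is not metacyclic by (1). So $P\cong K_p(m,n)$ by R\'edei's classification (see \cite[Section 6]{DDMN}).

Let $\ell\ge3$ and $\gamma_\ell(P)=\gen c$. Apply \eqref{e:pair} to $ya^j$ and an element of $\gamma_{\ell-1}(P)\setminus\gen c$. This gives $Z=\gen{y^pa^{pj},c}$ for all $j$. Comparing eigenvalues, we find $c\notin\gen y$ and $a^p\in\gen{y^p}$. Therefore $a^p\in\gen{y^{p^2}}$. After multiplying $a$ by a central element, we have $a^p=1$. Then $P=\gen aP'\rtimes\gen y\cong J_p(\ell,n)$.
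\end{proof}

\begin{proposition}\label{p:constrained}
Let $G\in\Y$ be non-nilpotent with $C_G(F(G))\le F(G)$. Then $G$ is a Frobenius group, a cyclotomic group, $\Gamma(p,m)$, $U(q,m)$ or $\SL_2^*(3)$.
\end{proposition}
\begin{proof}
If $F(G)$ does not have prime-power order, then it is abelian and Proposition~\ref{p:dichotomy} applies. So let $F(G)=P$ be a $p$-group, and put $Z=Z(P)$.

\smallskip
\emph{Case 1: some $p'$-element $t\ne1$ has $C_P(t)\ne1$.} By Lemmas \ref{l:abelian} and \ref{l:unitary}, we have $P\gen t\cong U(q,m)$. The group $G/P$ acts faithfully on $P/\Phi(P)=P/Z$.

Let $q=2$. Then $G/Z$ is $A_4$ or $S_4$. An involution outside $P$ would lie in a subgroup $S_3$, which cannot contain $Z$. Hence $G$ is $\SL_2(3)$ or $\SL_2^*(3)$.

Let $q>2$. We show that $|G/P|$ is odd. If $q$ is odd, then an involution would be fixed-point-free on $P$ by Lemma~\ref{l:unitary}, although $P$ is non-abelian. Let $q=4$, and suppose that $|G/P|$ is even. The Baer--Suzuki theorem in $G/P$ and the Frattini argument give an element $u$ of odd prime order and a $2$-element $y$ inverting it, with $y^2\in C_P(u)$. By Lemma~\ref{l:affine} we have $C_P(u)\ne1$, so $P\gen u\cong U(4,5)$. Then $y$ acts on $P/Z=\F_{16}$ as $v\mapsto\lambda v^4$ with $\lambda^5=1$. This map preserves the norm, so $y$ centralizes $Z$. Hence the four-group $Z$ lies in $\gen{u,y}$, which has cyclic Sylow subgroups. This is a contradiction.

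Thus $G/P$ is a subgroup of odd order of $\GL_2(p)$ or $\GL_4(2)\cong A_8$, and it contains an irreducible element. So it is cyclic of order dividing $q^2-1$. Write $G=P\rtimes(T_1\times T_2)$ with $t\in T_2$, where $|T_1|$ divides $q-1$ and $|T_2|$ divides $q+1$. If $T_1\ne1$, then it acts freely on $P$ by Lemma~\ref{l:unitary}, and $t$ centralizes the non-abelian group $ZT_1$. So $T_1=1$. As $T_2$ centralizes $Z$, we obtain $G\cong U(q,|T_2|)$.

\smallskip
\emph{Case 2: all non-trivial $p'$-elements are fixed-point-free on $P$.} If $p$ does not divide $|G/P|$, then $G$ is a Frobenius group. Assume that it does.

If $p=2$, then as above some involution inverts an element of odd prime order. Lemma~\ref{l:affine} gives $|P|=4$, so $G\cong S_4$.

Let $p$ be odd. An involution $i$ would invert $P$, so that $G=PC_G(i)$. Then $i$ would commute with an element of order $p$, contrary to Lemma~\ref{l:affine}. Hence $|G|$ is odd, and $G$ is soluble \cite{FT}. The Frattini argument gives $G=P\rtimes N$, where $R=F(N)$ is a $p'$-group. Since $R$ is nilpotent of odd order and acts freely, it is cyclic.

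Let $y\in N$ have order $p$. By Lemma~\ref{l:affine}, $P$ is elementary abelian of order $p^p$ and $C_R(y)=1$. So each prime divisor of $|R|$ is congruent to $1$ modulo $p$, and $R$ has no one-dimensional constituent on $P$. The element $y$ acts indecomposably on $P$ and permutes the homogeneous components of $R$. So there is only one component, and $R$ spans a field $\F_{p^p}$. Hence $N\le\Gamma\mathrm L_1(p^p)$ and $N=R\gen y$, with $|R|$ prime to $p-1$. Thus $G\cong\Gamma(p,|R|)$.
\end{proof}

\begin{theorem}\label{t:finite}
A finite non-nilpotent group lies in $\Y$ if and only if it is one of the following:
\begin{enumerate}
\item a Frobenius group whose kernel is abelian, $K_p(m,n)$, $J_p(\ell,n)$, or a Sylow $2$-subgroup of $\PSU_3(4)$ or $\Sz(8)$, and whose complement is cyclic, cyclotomic or exceptional;
\item a cyclotomic group, as described in Proposition~\ref{p:cyclotomic};
\item $\Gamma(p,m)$ or $U(q,m)$;
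\item $\SL_2(q)$ or $\SL_2^*(q)$, where $q$ is a Fermat prime or $9$;
\item $\PSL_2(q)$, where $q\ge4$ is a power of $2$, a Fermat prime, a Mersenne prime or $9$;
\item $M_{10}$ or $\Sz(8)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In a Frobenius group, the centralizer of a non-trivial element lies in the kernel or in a complement. So all the listed groups lie in $\Y$, by Section~\ref{s:examples}.

For the converse, let $G\in\Y$ be non-nilpotent and use induction on $|G|$. A Frobenius complement has non-trivial center, no subgroup $C_p\times C_p$, and no non-abelian composition factor other than $A_5$, see \cite[\S18]{Pas}. By induction and Proposition~\ref{p:kernel}, if $G$ is a Frobenius group then it is as in a). In view of Proposition~\ref{p:constrained}, we may assume that $G$ has a quasisimple subnormal subgroup $L$. Since $C_G(L)\le L$, this is the generalized Fitting subgroup of $G$.

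\smallskip
\emph{Case 1: $Z=Z(L)\ne1$.} Let $y\in L\setminus Z$ be any $2$-element with $y^2\in Z$. By the Baer--Suzuki theorem in $L/Z$, it inverts an element $t\ne1$ of odd order. Then $Z\le Z(\gen{t,y})=\gen{y^2}$, so $Z=\gen{y^2}$. It follows that $L$ has a unique involution. So its Sylow $2$-subgroups are generalized quaternion, and $|Z|=2$.

By \cite{GW}, the group $L/Z$ is $A_7$ or $\PSL_2(q)$ with $q$ odd. Its subgroups of odd order lift to subgroups not containing $Z$, so they are abelian. This excludes $A_7$ and makes $q-1$ a power of $2$. Thus $q$ is a Fermat prime or $9$.

An involution in $G\setminus Z$ would lie in a dihedral subgroup with trivial center. So $G$ has a unique involution, and $G/Z\le\Aut(\PSL_2(q))$ has dihedral Sylow $2$-subgroups. Hence $G/Z$ is $\PSL_2(q)$ or $\PGL_2(q)$. A group with a unique involution is determined by its quotient by that involution \cite{BC}, so d) holds.

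\smallskip
\emph{Case 2: $G$ is simple.} Suppose that $C=C_G(z)$ has a non-normal Sylow $2$-subgroup $T$, for some involution $z$. By induction, $C$ is cyclotomic with $p=2$, or as in d). In either case $Z(T)$ is cyclic, so $T$ is a Sylow subgroup of $G$. By the $Z^*$-theorem \cite{Gla}, $z$ has a conjugate $u\in T\setminus\{z\}$. Proposition~\ref{p:cyclotomic} now shows that $C$ is cyclotomic with a kernel $A$ of index $2$.

All involutions of $C$ lie in $A$, and $z$ is the only one fixed by $C/A$. So they generate the four-group $V=\gen{z,u}$, and $C_G(V)=A$. In the same way, $V$ is normal and non-central in $C_G(u)$. Hence $N_G(V)/A\cong S_3$. But $A$ does not have prime-power order, and $N_G(V)/A$ does not act freely on it. This contradicts Proposition~\ref{p:dichotomy}.

Thus all centralizers of involutions have normal Sylow $2$-subgroups. By Suzuki's theorem \cite{Suz}, either e) holds, or $G$ is $\PSL_3(q)$, $\PSU_3(q)$ or $\Sz(q)$ with $q=2^n\ge4$. In $\PSL_3(q)$, a dihedral subgroup of order $8$ is centralized by a subgroup of order $q$. The group $\PSU_3(q)$ contains $\SL_2(q)\times C_m$ with $m=(q+1)/\gcd(3,q+1)>1$. So neither lies in $\Y$. In $\Sz(q)$ the center of a Sylow $2$-subgroup has rank $n$, so $n=3$.

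\smallskip
\emph{Case 3: $L$ is simple and $L<G\le\Aut(L)$.} By induction, $L$ occurs in e) or f). The group $G$ contains no non-trivial field automorphism, since this would centralize a subgroup $\PSL_2(2)$, $\PSL_2(3)$ or $\Sz(2)$. For odd $q\ge5$, the group $\PGL_2(q)$ contains dihedral groups of orders $2(q\pm1)$. One of them has a subgroup $C_2\times D_{2r}$ with $r$ an odd prime, so $\PGL_2(q)\notin\Y$. Only $G\cong M_{10}$ remains.
\end{proof}

\section{Infinite locally finite $\Y$-groups}
\label{s:locfin}

We first identify the Chernikov groups of Lemma~\ref{l:known}b).

\begin{proposition}\label{p:chernikov}
An infinite non-abelian locally nilpotent $\Y$-group $G$ is cyclotomic, $D_p(n)$ or $D_p^*(n)$. The centralizer of its divisible part is abelian of index $p$.
\end{proposition}
\begin{proof}
Let $D$ be the divisible part of the Chernikov $p$-group $G$. Non-abelian subgroups of $G$ have finite centralizers, so $A=C_G(D)$ is abelian. Choose $x\notin A$ with $x^p\in A$. Then $Z=C_A(x)$ is finite, so $\nu(D)=1$ and $D\le B=[A,x]$.

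Let $1\ne u\in[B,x]\cap Z$, say $u=[a,x]$ with $a\in B$. Since $\zeta-1$ divides $p$, we have $u^p=1$ and $a^p\in\gen u$. By \eqref{e:pair},
\begin{equation}\label{e:center}
Z=\gen{g^p,u}\qquad\text{for all }g\in xA.
\end{equation}
If $[B,x]\cap Z$ were non-cyclic, it would equal $\Omega_1(Z)$. We could then take $u\in\gen{x^p}$, contrary to \eqref{e:center}. So $[B,x]\cap Z=\gen c$ has order $p$. Divisible $\Z[\zeta]$-modules are injective. Hence $[B,x]=D\cong\Z[\zeta,1/p]/\Z[\zeta]$, and $B=D\times M$ with $M\le\Omega_1(Z)$.

The finite $p$-group $G/A$ embeds in $\Aut(D)\cong\GL_{p-1}(\Z_p)$, so it has order $p$. Also, \eqref{e:center} implies $\nu(A)\le Z^p\gen c$.

If $M=1$, then $A=DZ$ and $G=D\gen x$. This group is cyclotomic if $c\in\gen x$, and it is $D_p(n)$ otherwise.

If $M\ne1$, then $Z=\gen{x^p}\times\gen c$, where $x$ has order $p^n\ge p^2$. Moreover $A=\gen bDZ$ with $[b,x]=x^{p^{n-1}}$. By \eqref{e:pair}, $Z=\gen{x^p,b^p}=\gen{x^p,\nu(b)}$. So $\nu(b)=c^iz^p$ with $z\in Z$ and $p\nmid i$. Replacing $b$ by $bz^{-1}$ and $c$ by $c^i$, we obtain $G\cong D_p^*(n)$.
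\end{proof}

\begin{theorem}\label{t:locfin}
An infinite non-abelian locally finite group $G$ lies in $\Y$ if and only if it is one of the following:
\begin{enumerate}
\item a group of Frobenius type with kernel $A$, where $G/A$ is locally cyclic, cyclotomic or exceptional;
\item a cyclotomic group, as described in Proposition~\ref{p:cyclotomic};
\item $D_p(n)$ or $D_p^*(n)$;
\item $\PSL_2(k)$, where $k$ is an infinite locally finite field of characteristic $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In a), the centralizer of a non-trivial element equals $A$ or embeds in $G/A$. So all the listed groups lie in $\Y$.

Conversely, let $G\in\Y$. Divide its finite non-abelian subgroups into five classes: the $p$-groups, the Frobenius groups, the non-nilpotent cyclotomic groups, the simple groups $\PSL_2(2^n)$, and the remaining groups of Theorem~\ref{t:finite}. One of these classes is cofinal.

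The last class contains no infinite ascending chain. Indeed, the defining prime of $\Gamma(p,m)$ or $U(q,m)$ is the only one with non-abelian Sylow subgroups, and for prime $q$ a proper insoluble subgroup of $\PSL_2(q)$ is $A_5$. If the $p$-groups are cofinal, then Proposition~\ref{p:chernikov} applies. If the groups $\PSL_2(2^n)$ are cofinal, then $G$ is insoluble and commutative-transitive, and d) holds by \cite{Wu}.

Let $H\le H_1$ both be Frobenius groups, or both be non-nilpotent cyclotomic groups. Then the kernel of $H_1$ meets $H$ in the kernel of $H$. In the first case this holds because $H$ embeds neither in the kernel nor in a complement of $H_1$. In the second case the groups have the same prime $p$, as $Z(H_1)\le Z(H)$, and each kernel is the centralizer of any non-trivial $p'$-element.

So if the cyclotomic groups are cofinal, then $G$ is cyclotomic. If the Frobenius groups are cofinal, then the union $N$ of their kernels is a locally nilpotent normal subgroup, and $C_N(g)=1$ for all $g\notin N$.

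Suppose that $N$ is non-abelian. It is infinite by Lemma~\ref{l:known}c). Let $A$ be its characteristic abelian subgroup of index $p$ from Proposition~\ref{p:chernikov}, and let $t\notin N$ have prime order. Then $t$ acts non-trivially on $N/A$. Applying \eqref{e:partition} to $N\gen t/A$ shows that $A^p$ is finite, which is false.

Thus $G$ is of Frobenius type with kernel $N$. The non-trivial finite subgroups of $G/N$ are Frobenius complements in $\Y$, so $G/N\in\Y$. Theorem~\ref{t:finite} and the cases just obtained, applied to $G/N$, leave only the possibilities in a).
\end{proof}

\section{Soluble and elementary amenable $\Y$-groups}
\label{s:soluble}

We now turn to non-periodic groups, starting with those that are close to abelian.

\begin{lemma}\label{l:virtab}
Let $G\in\Y$ be non-abelian, non-periodic and locally abelian-by-finite. Then $G$ is of Frobenius type or cyclotomic.
\end{lemma}
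\begin{proof}
Let $H\le G$ be finitely generated, infinite and non-abelian. By Lemma~\ref{l:known}c), $F(H)$ is abelian of finite index. The group $C=C_H(F(H))$ is central-by-finite. So $C'$ is finite, hence abelian, hence contained in $F(H)$. Thus $C$ is nilpotent and $C=F(H)$. By Lemma~\ref{l:key}, all elements of $H\setminus F(H)$ have finite order. So $F(H)$ is generated by the elements of infinite order of $H$.

It follows that the elements of infinite order of $G$ generate an abelian normal subgroup $A$, and $A\cap H=F(H)$ for all such $H$. Now apply Proposition~\ref{p:dichotomy}.
\end{proof}

Together with Theorem~\ref{t:locfin}, this has the following consequence.

\begin{corollary}\label{c:center}
Let $G\in\Y$ be infinite, non-abelian and locally abelian-by-finite, with $Z(G)\ne1$. Then $G$ is cyclotomic, $D_p(n)$ or $D_p^*(n)$. In particular, $G$ is soluble, $Z(G)$ is a finite $p$-group, and $G\setminus F(G)$ consists of $p$-elements.
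\end{corollary}

We use the hierarchy of \cite[Section 3]{KLM}. Let $\X_1$ be the class of finitely generated abelian-by-finite groups. Let $\X_{\alpha+1}$ consist of the groups with a normal locally-$\X_\alpha$ subgroup whose quotient lies in $\X_1$, and take unions at limit ordinals. Every elementary amenable group lies in some $\X_\alpha$. Each $\X_\alpha$ is closed under subgroups and, by passing to normal cores, under finite extensions. The same is then true of the class of locally-$\X_\alpha$ groups. Recall also that periodic elementary amenable groups are locally finite \cite{Chou}.

\begin{proposition}\label{p:tame}
Let $G\in\Y$ be locally residually finite or elementary amenable. If $Z(G)\ne1$, then $G$ is locally abelian-by-finite.
\end{proposition}
\begin{proof}
Fix $1\ne z\in Z(G)$. We may assume that $G$ is finitely generated and infinite. Every subgroup not containing $z$ is abelian. This settles the residually finite case. It also settles the metabelian case, since finitely generated metabelian groups are residually finite \cite{Hall}.

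Let $G$ be soluble-by-finite. Passing to a subgroup of finite index containing $z$, we may assume that $G$ is soluble. Then $F=F(G)$ is abelian and self-centralizing. For $g\notin F$, the group $H=\gen gF$ is metabelian and non-abelian with non-trivial center. If $g$ had infinite order, then Corollary~\ref{c:center} would give $g\in F(H)$. This is impossible, because $F(H)$ is abelian and contains $F$. So $G/F$ is periodic, and hence finite.

In general, use induction on the hierarchy. Let $N\unlhd G$ be locally-$\X_\alpha$, with $G/N\in\X_1$. If $N$ is non-abelian, then $z\in N$, so $N$ is finite or soluble by induction and Corollary~\ref{c:center}. In all cases $G$ is soluble-by-finite.
\end{proof}

\begin{corollary}\label{c:torsionfree}
Let $G$ be a torsion-free group which is locally residually finite or elementary amenable. Then $G\in\Y$ if and only if $G$ is commutative-transitive.
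\end{corollary}
\begin{proof}
If $G\in\Y$ and $C_G(g)$ is non-abelian, then $g$ has finite order by Proposition~\ref{p:tame} and Corollary~\ref{c:center}. The converse is clear.
\end{proof}

\begin{proposition}\label{p:fitting}
Let $G\in\Y$ be elementary amenable, non-abelian and non-periodic. If $F(G)\ne1$, then $G$ is of Frobenius type or cyclotomic.
\end{proposition}
\begin{proof}
The group $A=F(G)$ is abelian. Assume that $C_A(g)\ne1$ for some $g\notin A$. We claim that $G$ has a finite abelian normal subgroup $E\ne1$.

This is clear if $A$ is finite, so let $A$ be infinite. By Proposition~\ref{p:tame} and Corollary~\ref{c:center}, the group $C_G(A)$ is abelian, so it equals $A$. The same results, applied to $\gen gA$, show that $g$ is a $p$-element and $C_A(g)$ is a finite $p$-group. On $E=\{a\in A\mid a^p=1\}\neq1$, the endomorphism $g-1$ is nilpotent with finite kernel. So $E$ is finite, as claimed.

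Now $C_G(E)$ has finite index and non-trivial center. By Proposition~\ref{p:tame}, $G$ is locally abelian-by-finite, and Lemma~\ref{l:virtab} applies.
\end{proof}

It remains to show that $F(G)\neq1$ when $G$ has torsion.

\begin{lemma}\label{l:free}
A group $H$ of Frobenius type which acts freely on an abelian group $M$ is torsion-free.
\end{lemma}
\begin{proof}
Let $A$ be the kernel of $H$, and suppose that $x\in H$ has prime order $p$. By \eqref{e:partition}, $H$ has no subgroup $C_p\times C_p$. So if $x\in A$, then $\gen x\unlhd H$, and $H/A$ is finite. An element of prime order modulo $A$ has that same order in $H$. Changing $x$ and $p$ if necessary, we may therefore assume that $x\notin A$.

Let $1\ne a\in A$, and write $(ax)^i=a_ix^i$. Then $a_0=1$, and $a_1,\dots,a_{p-1}$ are non-trivial elements of $A$. Each $a^nx$ has order $p$ and is fixed-point-free on $M$. So in $\mathrm{End}(M)$ we have
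\[ \sum_{i=0}^{p-1}a_i^nx^i=0\qquad\text{for all }n\ge0. \]
Hence $\sum_if(a_i)x^i=0$ for every polynomial $f$ over $\Z A$. Taking $f(T)=\prod_{i\ge1}(T-a_i)$ gives $\prod_{i\ge1}(1-a_i)=0$. But every factor is injective on $M$, a contradiction.
\end{proof}

\begin{proposition}\label{p:mixed}
If $G\in\Y$ is elementary amenable, and neither periodic nor torsion-free, then $F(G)\ne1$.
\end{proposition}
\begin{proof}
We may assume that $G$ is non-abelian. The assertion is clear for $\X_1$; suppose that it holds for $\X_\alpha$.

First let $G$ be locally-$\X_\alpha$. By Proposition~\ref{p:fitting}, all sufficiently large finitely generated subgroups are cyclotomic or of Frobenius type. If the cyclotomic ones are cofinal, then $G$ is locally abelian-by-finite, and Lemma~\ref{l:virtab} applies. Otherwise consider subgroups $H\le H_1$ of Frobenius type, with $H$ not torsion-free. By Lemma~\ref{l:free}, $H$ meets the kernel of $H_1$ non-trivially. Hence the kernel of $H$ lies in that of $H_1$. The union of these kernels is an abelian normal subgroup of $G$.

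Now let $G\in\X_{\alpha+1}$, and let $N\ne1$ be a normal locally-$\X_\alpha$ subgroup. It suffices to show that $F(N)\ne1$.

Suppose that $N$ is not periodic, and take $x\in G$ of prime order. Then $X=N\gen x$ is locally-$\X_\alpha$, so $F(X)\ne1$. By Proposition~\ref{p:fitting}, $F(X)$ is self-centralizing in $X$. It is therefore infinite, and it meets $N$ non-trivially.

Suppose that $N$ is periodic and $F(N)=1$. By Lemma~\ref{l:known}c) and Theorem~\ref{t:locfin}, we have $N\cong\PSL_2(k)$. Then $N<G\le\Aut(N)=N\rtimes\Aut(k)$. So $G$ contains a non-trivial field automorphism, which centralizes $\PSL_2(2)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{t:amenable}
A non-abelian, non-periodic elementary amenable group $G$ lies in $\Y$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ is torsion-free and commutative-transitive;
\item $G$ is cyclotomic;
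\item $G$ is of Frobenius type, and the centralizer of each element outside the kernel is abelian, cyclotomic or exceptional.
\end{enumerate}
\end{theorem}
\begin{proof}
These groups lie in $\Y$, because the centralizers of their non-trivial elements do. Conversely, let $G\in\Y$. By Corollary~\ref{c:torsionfree} and Propositions \ref{p:fitting} and \ref{p:mixed}, we may assume that $G$ is of Frobenius type, with kernel $A$.

Let $g\notin A$, and suppose that $C=C_G(g)$ is non-abelian. It acts freely on $A$, so its non-trivial finite subgroups are Frobenius complements. If $C$ is a finite $p$-group, then it is generalized quaternion, and hence cyclotomic. If it is finite and non-nilpotent, then it is cyclotomic or exceptional by Theorem~\ref{t:finite}. If it is infinite, then it is cyclotomic by Proposition~\ref{p:tame} and Corollary~\ref{c:center}, since $D_p(n)$ and $D_p^*(n)$ contain $C_p\times C_p$.
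\end{proof}

A non-trivial soluble group has non-trivial Fitting subgroup. So Proposition~\ref{p:fitting} and Theorems \ref{t:locfin} and \ref{t:amenable} give our last result.

\begin{corollary}\label{c:soluble}
An infinite non-abelian soluble group lies in $\Y$ if and only if it is $D_p(n)$, $D_p^*(n)$, a cyclotomic group, or a group of Frobenius type as in Theorem~\ref{t:amenable}c).
\end{corollary}

\begin{remark}\label{r:wild}
One cannot expect a list of the groups of Frobenius type in $\Y$. Let $Q=F/R$ be any non-trivial torsion-free soluble group, with $F$ free of rank at least $2$. By Mal'cev's description of commuting elements \cite{Mal}, the group $F/R'$ is commutative-transitive. So it is a soluble $\Y$-group of Frobenius type, and its quotient by the kernel is $Q$.
\end{remark}

\end{document}
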